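# Universality of the two-dimensional moment problem beyond Carleman's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every nonempty metrizable compact convex set is affinely homeomorphic to the set of all solutions of a moment problem on ℝ². This holds within every log-convex growth class of moments for which Carleman's condition fails. We prove a parallel theorem for Bernstein's weighted approximation problem in the plane. We also construct a determinate measure for which polynomials are dense in no Lᵖ with p > 1, and indeterminate measures with no non-real bounded point evaluation.

## 1. Introduction

Let 𝒫 denote the real polynomials. For a positive measure μ on ℝᵈ with finite moments, let V(μ) be the set of positive measures with the same moments. It is convex, and it is compact and metrizable in the weak topology. The measure is *determinate* if V(μ) = {μ}. For a positive continuous weight w, let C⁰_w be the space of continuous f with wf → 0 at infinity, normed by sup w|f|.

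### Known results

On the line there are four basic structure theorems.

1. (Nevanlinna) Either V(μ) is a point, or it is parametrized by the Pick functions. In the second case it is infinite-dimensional, its extreme points are dense, and it contains discrete measures [1, 3, 20].
2. (M. Riesz) If μ is determinate, then 𝒫 is dense in Lᵖ(μ) for 1 ≤ p ≤ 2 [1, 3].
3. (Hamburger, M. Riesz) μ is indeterminate exactly when evaluation at a non-real point is bounded on 𝒫 in the L²(μ) norm [1].
4. (Mergelyan) Either 𝒫 is dense in C⁰_w, or its closure consists of entire functions of zero exponential type [10].

De Branges [5] characterized density in C⁰_w, and Bakan [2] reduced density in Lᵖ(μ) to that problem.

For d ≥ 2 much less is known; see the survey [15]. Carleman's condition still implies determinacy and density in every Lᵖ, p < ∞ [12, 7]. There are other sufficient conditions [6, 13] and variational criteria [8].

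Berg and Thill [4] disproved statement 2 for p = 2, answering a question of Challifour and Devinatz. Schmüdgen [19] separated several notions of determinacy. Determinacy always gives density in L¹, by Naimark's characterization of the extreme points of V(μ). To my knowledge the range 1 < p < 2 was undecided.

Results on bounded point evaluations are known on curves [8, 14]. The solutions can be encoded by auxiliary data ([16] and [15, §7]), but these descriptions do not say which convex sets occur. I know of no earlier example in which V(μ) has finite positive dimension.

### New results

Call Ω: [0,∞) → [1,∞) *admissible* if it is continuous and nondecreasing, grows faster than every polynomial, and satisfies

$$\int_1^\infty \frac{\log\Omega(t)}{t^2}\,dt<\infty .$$

For example, Ω(t) may equal exp(t/log²t) for large t. We fix an admissible Ω and write Ω(x) = Ω(|x|). Let B_r be the closed disc of radius r about the origin.

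**Theorem A (moment problem).**

(i) *Let Q ⊂ ℝ² be compact, and let K be any nonempty weakly compact convex set of positive measures on Q. There is a measure μ on ℝ² with ∫Ω dμ < ∞ such that ν ↦ ν|_Q is an affine homeomorphism of V(μ) onto K.*

(ii) *Every nonempty metrizable compact convex subset of a Hausdorff locally convex space is affinely homeomorphic to V(μ) for some probability measure μ on ℝ² with ∫Ω dμ < ∞. Moreover, all members of V(μ) can be made absolutely continuous.*

Thus the solution set can be a segment, a triangle or a disc. The growth restriction is sharp, as the following dichotomy shows.

**Corollary.** *Let d ≥ 2, and let (M_n) be positive and log-convex with M₀ = 1. Consider the measures on ℝᵈ with ∫|x|ⁿ dμ = O(M_n). If ΣM_n^{−1/n} = ∞, all of them are determinate. Otherwise their solution sets are, up to affine homeomorphism, exactly the nonempty metrizable compact convex sets.*

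**Theorem B (Bernstein's problem).** *Let F be any closed linear subspace of C(B₁). There is a continuous weight 0 < w ≤ 1/Ω on ℝ² with the following two properties. A continuous f supported in B₂ lies in the closure of 𝒫 in C⁰_w if and only if its restriction to B₁ lies in F. The quotient of C⁰_w by that closure is isomorphic to C(B₁)/F.*

For a positive continuous weight on the line, the closure contains either all compactly supported functions or only the zero one. In the plane it can, for instance, have any finite codimension.

**Theorem C (density in Lᵖ).** *Let J be a nonempty interval [1,p₀] or [1,p₀), where 1 ≤ p₀ < ∞. There is a determinate measure μ on ℝ² with ∫Ω dμ < ∞ such that, for 1 ≤ p < ∞, 𝒫 is dense in Lᵖ(μ) exactly when p ∈ J. In particular, J = {1} is possible.*

**Theorem D (point evaluations).** *The measures in Theorems A and C and the weights in Theorem B can be chosen so that evaluation at every ζ ∈ ℂ²∖ℝ² is unbounded on 𝒫, in the norm of L²(μ) and of C⁰_w respectively.*

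All four follow from one statement. Write M(X) for the finite real measures on X, and σ(f) = ∫f dσ.

**Main Theorem.** *Let N be a weak-star closed linear subspace of M(B₁). There exist a continuous function W ≥ Ω on ℝ², a positive absolutely continuous measure β on ℝ²∖B₃ with ∫W dβ < ∞, and a linear map T: N → M(ℝ²) with |Tσ| ≤ ‖σ‖β, such that the following hold.*

(a) *For every positive μ with ∫W dμ < ∞, the set V(μ) consists exactly of the positive measures of the form μ + σ + Tσ with σ ∈ N.*

(b) *A real measure η with ∫W d|η| < ∞ annihilates 𝒫 if and only if η = σ + Tσ for some σ ∈ N.*

(c) *For every ζ ∈ ℂ²∖ℝ², sup{|p(ζ)| : p ∈ 𝒫, p² ≤ W on ℝ²} = ∞.*

### The method

We add to a polynomial q a small harmonic polynomial of very high degree. Inside a given disc the sum p is close to q. Outside the disc p oscillates so fast that it behaves like an independent variable (Lemma 4). By duality, the tails of measures annihilating 𝒫 can then be moved to where p is small, at almost no cost. Each such move turns one prescribed linear constraint into an approximate consequence of the moments. We impose countably many constraints in turn.

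Normal families of zero-type functions and one-sided polynomial majorants go back to M. Riesz. Summing approximation errors into a weight is the device of [2, §4.3].

## 2. Functions of zero exponential type

We write points of ℝ² also as z = x₁ + ix₂ = ρe^{iθ}. Let ℰ be the space of entire functions on ℂ² of zero exponential type that are real on ℝ². Put

$$E=\{g\in\mathcal E: g=O(\Omega)\text{ on }\mathbb R^2\}\supset\mathcal P .$$

Let g_[k] be the homogeneous part of g of degree k, and let ‖g_[k]‖ be its maximum modulus on the real unit circle. Expanding in the monomials zʲz̄^{k−j} gives

$$|g_{[k]}(\zeta)|\le (k+1)\|g_{[k]}\|(|\zeta_1|+|\zeta_2|)^k .$$

Hence an entire g, real on ℝ², belongs to ℰ exactly when (k!‖g_[k]‖)^{1/k} → 0.

Call a family in ℰ *tame* if ‖g_[k]‖ ≤ b_k throughout the family, for a single sequence with (k!b_k)^{1/k} → 0. By Montel's theorem, a tame family is relatively compact in ℰ for locally uniform convergence on ℂ². It is also bounded in each C⁴(B_R).

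We use two classical facts.

**(P)** [9, III.E]. Let u be an entire function of one variable of zero exponential type. Suppose log|u| ≤ ψ on ℝ, where ψ ≥ 0 and ∫ψ(t)(1+t²)⁻¹dt < ∞. Then

$$\log|u(s+iy)|\le\frac1\pi\int\frac{|y|\,\psi(s+t)}{t^2+y^2}\,dt\qquad(y\ne0).$$

In particular, u is constant if it is bounded on ℝ. So a function in ℰ that is bounded on ℝ² is constant.

**(R)** Remez's inequality (see [11]). There is an absolute constant C such that max|u| ≤ Cᵏ sup_Θ|u| for every trigonometric polynomial u of degree at most k and every Θ ⊂ [0,2π] of measure at least 1.

**Lemma 1.** *Let Ψ be admissible and R ≥ 1.*

(a) *There are a constant C and a sequence b_k with (k!b_k)^{1/k} → 0 with the following property. If u = Σu_k tᵏ is entire of zero exponential type and |u(t)| ≤ Ψ(|t|) for real |t| > R, then |u(t)| ≤ CΨ(|t|) on ℝ and |u_k| ≤ b_k.*

(b) *Consider all g ∈ ℰ such that |g(te^{iθ})| ≤ Ψ(|t|) for all real |t| > R and all θ in some subset of [0,2π] of measure at least 1, which may depend on g. These functions form a tame family.*

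*Proof.* At a point of modulus at most ρ, the Poisson integral of log Ψ(|t|) is at most

$$\frac1\pi\int\frac{\log\Psi(\rho(1+|t|))}{1+t^2}\,dt\le\rho\,\epsilon(\rho),\qquad \epsilon(\rho)=\frac4\pi\int_\rho^\infty\frac{\log\Psi(t)}{t^2}\,dt .$$

Note that ε(ρ) → 0 as ρ → ∞.

Let M be the larger of 1 and the maximum of |u| on [−R,R]. This interval has harmonic measure 1/2 at non-real points of the circle of radius R. So (P) and the maximum principle give log M ≤ ½ log M + Rε(R). Thus M ≤ C := e^{2Rε(R)}, which gives the first bound.

Applying (P) again gives |u| ≤ Ce^{ρε(ρ)} on the disc of radius ρ. Cauchy's estimates now prove (a).

For (b), apply (a) on each of the given lines, and then apply (R) to g_[k]. ∎

**Lemma 2.** *Let S ⊂ ℝ² be nonempty and open, and let ω ≥ Ω be continuous on S. Suppose that U = {g ∈ ℰ : |g| ≤ ω on S} is tame. Let ℓ be a linear functional on ℰ that is continuous for locally uniform convergence. Then there is an absolutely continuous measure ξ on S with*

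$$\xi(g)=\ell(g)\quad(g\in E),\qquad \int\omega\,d|\xi|\le2\sup_U|\ell| .$$

*Proof.* The map g ↦ g/ω identifies span U, which contains E, with a subspace X of L^∞(S). The unit ball of X is the image of the compact metrizable set U. By dominated convergence it is weak-star compact, and so is its intersection with ker ℓ.

By the Krein–Šmulian theorem, X and ker ℓ are weak-star closed. So X is the dual of a quotient of L¹(S), and ℓ is given by an element of that quotient of norm sup_U|ℓ|. Lift it to h ∈ L¹(S) with at most twice that norm, and take dξ = (h/ω)dx. ∎

Fix r ≥ 3. For even m ≥ 2 put

$$H_m=\frac1m\operatorname{Im}(z/r)^m=\frac1m(\rho/r)^m\sin m\theta .$$

This is a product of m pairwise non-proportional real linear forms. Its zero set Z_m consists of m lines.

**Lemma 3.** *There are linear maps I_m, D_m: ℰ → ℰ such that g = I_m g + H_m D_m g and g ↦ (D_m g)(0) is continuous. If Ψ is admissible and |g| ≤ Ψ on Z_m∖B_R, then*

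$$|I_mg|\le Cm\Psi,\qquad|\partial_\theta I_mg|\le Cm^2\Psi\qquad\text{on }\mathbb R^2,$$

*and I_m g lies in a tame family. The constant and the family depend only on Ψ and R.*

*Proof.* On each circle, interpolate g at the 2m angles θ_l = πl/m:

$$I_mg(\rho e^{i\theta})=\sum_{|j|\le m}{}'\,c_j(\rho)e^{ij\theta},\qquad c_j(\rho)=\frac1{2m}\sum_{l=0}^{2m-1}g(\rho e^{i\theta_l})e^{-ij\theta_l}.$$

The prime means that the terms j = ±m are halved.

Suppose g is homogeneous of degree k. If k < m, then I_m g = g. If k ≥ m, only terms ρᵏe^{ijθ} with |j| ≤ k and j ≡ k (mod 2) occur, and these are homogeneous polynomials. So in general I_m acts separately on each homogeneous part, and

$$\|I_mg_{[k]}\|\le(k+1)\max_l|g_{[k]}(e^{i\theta_l})| .\tag{1}$$

The polynomial g_[k] − I_m g_[k] vanishes on Z_m, so it is divisible by H_m. By Bernstein's inequality for trigonometric polynomials, the quotient has norm at most C_{m,r}(k+1)²‖g_[k]‖. Summing the quotients defines D_m g ∈ ℰ. Its value at 0 depends only on g_[m].

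Under the stated hypothesis, Lemma 1(a) gives |g| ≤ CΨ on all of Z_m, and |g_[k](e^{iθ_l})| ≤ b_k. The first bound gives |c_j| ≤ CΨ, and hence the two estimates. The second bound and (1) give tameness. ∎

## 3. The key lemma

Fix r ≥ 3 and q ∈ 𝒫, and put p_m = q + H_m for even m. We consider two cases.

- **Case 1.** Assume q > 0 outside B_r. Put S_m = {|x| > r, p_m > 0} and ω_m = Ω + p_m.
- **Case 2.** Put S_m = {|x| > r} and ω_m = Ω + p_m².

Let U_m = {g ∈ ℰ : |g| ≤ ω_m on S_m}. The set S_m contains {ρ > r, sin mθ ≥ 0}, which is symmetric about the origin because m is even. So each U_m is tame by Lemma 1(b). Define

$$\|g\|_*=\|g\|_{C(B_r)}+\|g\|_{C^4(B_2)} .$$

This norm is submultiplicative up to a constant, and ‖H_m‖_* → 0.

**Lemma 4.** *The sets U_m are bounded in this norm, uniformly in m. In Case 1 the numbers (D_m g)(0), for g ∈ U_m, are also uniformly bounded.*

*Every sequence g_m ∈ U_m with m → ∞ has a subsequence that converges in this norm to a function of the form*

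$$G+cq\quad\text{(Case 1)},\qquad\qquad G+bq+cq^2\quad\text{(Case 2)}.$$

*Here G, b ∈ E satisfy |G| ≤ Ω and |b| ≤ 2Ω outside B_r, and c is a constant with |c| ≤ 1. In Case 1, (D_m g_m)(0) → c along the subsequence.*

*Proof.* Constants may depend on Ω, r and q, but not on m or on g ∈ U_m. We drop the index m from H, I and D. In Case k (k = 1, 2) we shall write

$$g=\sum_{j=0}^k a_jH^j,\qquad\text{with all }a_j\text{ in a tame family independent of }m.\tag{2}$$

Let Σ_m = {ρ > 3r, sin mθ ≥ 1/2} ⊂ S_m. This set is symmetric about the origin, and its directions have measure 2π/3. On it, H ≥ 3ᵐ/(2m) ≥ m.

In both cases |g| ≤ CΩ on Z_m∖B_r. By Lemma 3, a₀ := Ig lies in a fixed tame family, and

$$|a_0|\le Cm\Omega,\qquad|\partial_\theta a_0|\le Cm^2\Omega .\tag{3}$$

*Proof of (2) in Case 1.* Put a₁ = Dg. On Σ_m,

$$|a_1|\le (C\Omega+H+Cm\Omega)/H\le C\Omega .$$

Now apply Lemma 1(b).

*Proof of (2) in Case 2.* Here

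$$|g|\le C(\Omega+H^2)\quad\text{outside }B_r.\tag{4}$$

We first bound Dg on Z_m. Let x ∈ Z_m with ρ = |x| > 3r, and put Λ = (ρ/r)ᵐ/m ≥ m. Let v ∈ ℝ² be the unit vector at x in the direction of increasing θ, and put u(t) = g(x+tv). The line x + ℝv misses B_r. On it,

$$H(x+tv)=\pm\Lambda\operatorname{Im}(1+it/\rho)^m .\tag{5}$$

Hence, for real t,

$$|u(t)|\le C\Lambda^2\,\Omega(\rho+|t|)\,(1+t^2/\rho^2)^m .$$

Apply (P) at a point s + iy of modulus at most 1/m. The Poisson integral of m log(1+t²/ρ²) equals 2m log|1+(|y|−is)/ρ|, which is at most 2. The Poisson integral of log Ω(ρ+|t|) is at most

$$\log\Omega(3\rho)+\int_{|t|>\rho}\frac{\log\Omega(3|t|)}{t^2}\,dt\le\log\Omega(3\rho)+C .$$

Therefore |u| ≤ CΛ²Ω(3ρ) on the complex disc of radius 1/m. At t₀ = 1/(2mΛ), Cauchy's estimates give

$$|u(t_0)-u(0)-t_0u'(0)|\le C(mt_0)^2\Lambda^2\Omega(3\rho)\le C\Omega(3\rho).$$

By (5), |H(x+t₀v)| ≤ Λ(e^{mt₀} − 1) ≤ 1. So (4) bounds both |u(0)| and |u(t₀)| by CΩ(3ρ). It follows that

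$$|\partial_\theta g(x)|=\rho|u'(0)|\le C\rho\, m\Lambda\,\Omega(3\rho).$$

Now H(x) = 0 and |∂_θH(x)| = mΛ ≥ m². Differentiating g = a₀ + H·Dg and using (3), we get

$$|Dg(x)|\le\Psi(\rho):=C(1+\rho)\Omega(3\rho).$$

The weight Ψ is admissible. By Lemma 3, a₁ := I(Dg) lies in a fixed tame family and |a₁| ≤ CmΨ. Put a₂ = D(Dg), so that g = a₀ + a₁H + a₂H². On Σ_m,

$$|a_2|\le C(\Omega+H^2+m\Omega+m\Psi H)/H^2\le C\Psi .$$

Lemma 1(b) completes the proof of (2).

*Passage to the limit.* The uniform bounds follow from (2). Given a sequence g_m, pass to a subsequence along which each a_j converges locally uniformly to some A_j ∈ ℰ. Then ‖g_m − A₀‖_* → 0.

Fix x with |x| > r and a real number s, with s > 0 in Case 1. On the circle of radius |x|, the function H_m oscillates with period 2π/m and with amplitude tending to infinity, while q is bounded. So there are points x_m → x on this circle with p_m(x_m) = s. They lie in S_m, and H_m(x_m) = s − q(x_m). Evaluating (2) at x_m and letting m → ∞ gives

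$$\Big|\sum_{j=0}^kA_j(x)(s-q(x))^j\Big|\le\Omega(x)+s^k .\tag{6}$$

Write the sum as G + cs in Case 1 and as G + bs + cs² in Case 2. The coefficients belong to ℰ.

Letting s → 0 in (6) gives |G| ≤ Ω outside B_r. Letting s → ∞ gives |c| ≤ 1 outside B_r, so c is constant. In Case 2, the values s = ±1 give |b| ≤ Ω + 1 ≤ 2Ω outside B_r.

Finally, substituting s = q in the polynomial identity that defines the coefficients gives A₀ = G + cq or A₀ = G + bq + cq². In Case 1, A₁ = c, so (D_m g_m)(0) → c. ∎

## 4. Imposing one constraint

Fix the subspace N. Choose a smooth function χ supported in B₂ and equal to 1 on B₁. Enumerate the real trigonometric system on [−π,π]² as λ₁, λ₂, …, with |λ_j| ≤ 1. Let e_j(g) be the coefficient of λ_j in the Fourier series of χg. For smooth g,

$$g=\sum_je_j(g)\lambda_j\ \text{ on }B_1,\qquad|e_j(g)|\le\gamma_j\|g\|_{C^4(B_2)},\qquad\sum_j\gamma_j<\infty,$$

where the γ_j do not depend on g.

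A *system* is a sequence τ = (τ_j) of absolutely continuous real measures on ℝ²∖B₃ such that

$$\sum_j\int\Omega\,d|\tau_j|<\infty,\qquad e_j(g)+\tau_j(g)=0\quad(g\in E,\ j\ge1).$$

Systems exist. Indeed, {g ∈ ℰ : |g| ≤ Ω outside B₃} is tame, so |e_j| ≤ Cγ_j on this set. Now apply Lemma 2 to each −e_j.

For σ ∈ M(B₁) put T_τσ = Σ_j σ(λ_j)τ_j. Then σ + T_τσ annihilates E.

We use two kinds of test functions f ∈ C_c(ℝ²).

- **Kind I:** (σ + T_τσ)(f) = 0 for every σ ∈ N.
- **Kind II:** f = φ², where φ is smooth, |φ| ≤ 1, and supp φ is disjoint from B₂ and from every supp τ_j.

**Lemma 5.** *Let τ be a system, let f be of kind I or II, and let 0 < ε < 1. For every sufficiently large r, we have supp f ⊂ B_r, and there are a system τ′, a polynomial P and a positive absolutely continuous measure β′ on ℝ²∖B_r such that:*

1. *on B_r, τ′_j = τ_j for all j, and |P − f| ≤ ε;*
2. *every τ′_j vanishes on {|x| > r, P < 0};*
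3. *outside B_r, |T_{τ′}σ| ≤ ‖σ‖β′ for all σ ∈ N;*
4. *∫(Ω + |P|) dβ′ ≤ ε.*

*For kind II one can take P = p² with p ∈ 𝒫. In that case one can also require |p| ≥ 1/ε on a compact set L ⊂ {ζ ∈ ℂ² : Im ζ_i ≠ 0} given in advance, where i = 1 or 2.*

*Proof.* Put δ = ε/6. Take r ≥ 3 so large that supp f ⊂ B_r, that |ζ₁| + |ζ₂| ≤ r on L, and that

$$\sum_j\delta_j<\delta,\qquad\text{where }\delta_j=\int_{|x|>r}\Omega\,d|\tau_j| .$$

Define ℓ_j(g) = e_j(g) + ∫_{B_r} g dτ_j and Γ_j = γ_j + ‖τ_j‖. Then

$$|\ell_j(g)|\le\Gamma_j\|g\|_*,\qquad\sum_j\Gamma_j<\infty .$$

Since e_j + τ_j annihilates E,

$$|\ell_j(G)|\le\delta_j\quad\text{whenever }G\in E\text{ and }|G|\le\Omega\text{ outside }B_r.\tag{7}$$

Below, t ∈ (0,1) is a small number, chosen after r and before m.

*Kind I.* Choose q ∈ 𝒫 with |q − f| ≤ t on B_r and q > 0 outside B_r. To do so, approximate f + t/2 within t/4 on B_{3r}, and add (|x|/2r)^{2k} with k large.

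Use Case 1 of Lemma 4, and write c_m(g) = (D_m g)(0). That lemma and (7) give

$$\limsup_m\ \sup_{U_m}|\ell_j-\ell_j(q)c_m|\le\delta_j,\qquad\limsup_m\ \sup_{U_m}|c_m|\le1 .$$

The first supremum is at most CΓ_j, uniformly in m. By dominated convergence, for large m its sum over j is less than δ, and the second supremum is at most 2.

By Lemma 2, the functionals ℓ_j − ℓ_j(q)c_m and c_m are represented on E by absolutely continuous measures ξ_j and κ on S_m, with

$$\sum_j\int\omega_m\,d|\xi_j|\le2\delta,\qquad\int\omega_m\,d|\kappa|\le4 .$$

Put

$$\tau_j'=\tau_j|_{B_r}-\xi_j-\ell_j(q)\kappa,\qquad P=p_m,\qquad\beta'=\sum_j|\xi_j|+\delta|\kappa| .$$

Since Σ|ℓ_j(q)| < ∞, τ′ is a system. Properties 2 and 4 hold, and property 1 holds for small t and large m.

For σ ∈ N, the hypothesis on f gives

$$\sum_j\sigma(\lambda_j)\ell_j(q)=\int_{B_r}q\,d(\sigma+T_\tau\sigma)=\int_{B_r}(q-f)\,d(\sigma+T_\tau\sigma).$$

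This has modulus at most t(1 + Σ‖τ_j‖)‖σ‖, which is at most δ‖σ‖ for small t. Property 3 follows.

*Kind II.* Choose q ∈ 𝒫 with ‖q − φ‖_* < t. We may also assume that |q| ≥ 1 + 1/ε on L. To arrange this, add the scaled Chebyshev polynomial k⁻⁹cos(k arccos(x_i/r)) with k large. As k → ∞, it tends to zero in C⁴(B_r) by Markov's inequality, and it tends to infinity uniformly on L.

Use Case 2 of Lemma 4. The functions b occurring there satisfy |b| ≤ 2Ω outside B_r. So they lie in a tame family that does not depend on q. Moreover, q has norm at most t in C⁴(B₂), and |q| ≤ t on B_r ∩ supp τ_j. Hence

$$|\ell_j(bq+cq^2)|\le C_r\,t\,\Gamma_j,$$

with C_r independent of q. Together with (7), this gives

$$\limsup_m\ \sup_{U_m}|\ell_j|\le\delta_j+C_r\,t\,\Gamma_j .$$

Fix t so small that the right-hand sides have sum less than δ. By dominated convergence, Σ_j sup_{U_m}|ℓ_j| < δ for large m. Represent each ℓ_j by a measure ξ_j on S_m, using Lemma 2, and put

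$$\tau_j'=\tau_j|_{B_r}-\xi_j,\qquad P=p_m^2,\qquad\beta'=\sum_j|\xi_j| .$$

Then τ′ is a system, and properties 1–4 hold for small t and large m. Finally, |H_m| ≤ 1/m on L, so |p_m| ≥ 1/ε there. ∎

## 5. Proof of the Main Theorem

### The construction

Start with any system τ⁰, and put r₀ = 3 and β₀ = Σ|τ⁰_j|. At stage n ≥ 1, apply Lemma 5 to τ^{n−1} with ε = 2⁻ⁿ, a test function f_n, and a radius r_n ≥ r_{n−1} + 1. This produces τⁿ, P_n and β_n. Write T_n for the operator associated with τⁿ.

After stage n, choose a polynomial R_n = a|x|^{2k} with a > 0, 2k > deg P_n and R_n ≤ Ω. We require r_{n+1} to be so large that

$$|P_n|\le2^{-n}R_n\qquad\text{for }|x|\ge r_{n+1}.\tag{8}$$

It remains to specify the test functions. After stage n ≥ 0, the system never changes again on the open disc O_n = {|x| < r_n}. Put

$$X_n=\{f\in C_c(O_n):(\sigma+T_n\sigma)(f)=0\text{ for all }\sigma\in N\},$$

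$$Y_n=O_n\setminus\Big(B_2\cup\overline{\textstyle\bigcup_j\operatorname{supp}\tau^n_j}\Big).$$

At every later stage, the members of X_n are of kind I. Likewise, the functions φ² with φ ∈ C_c^∞(Y_n) and |φ| ≤ 1 are of kind II. In each of these two sets choose a countable subset that is dense in the supremum norm, and call its members *listed*.

We also list the function f = 0, as kind II, together with each of the compact sets

$$L_{i,k}=\{\zeta\in\mathbb C^2:|\zeta|\le k,\ |\operatorname{Im}\zeta_i|\ge1/k\}.$$

There are countably many listed tasks, and each is available from some stage on. Schedule them so that each is performed at infinitely many stages.

For σ ∈ N, define Tσ to equal T_nσ on the disc of radius r_{n+1}. These definitions are consistent by property 1. Put

$$\beta=\sum_{n\ge0}\beta_n\big|_{\{r_n<|x|\le r_{n+1}\}},\qquad W=\Omega+\sum_{n\ge1}|P_n-f_n| .$$

Then |Tσ| ≤ ‖σ‖β and ∫Ω dβ < ∞. For n ≥ 1 we also have ∫Ω d|Tσ − T_nσ| ≤ 3·2⁻ⁿ‖σ‖. Hence σ + Tσ annihilates 𝒫.

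The series defining W converges locally uniformly, so W is continuous. Splitting the plane at the radii r_n and r_{n+1}, and using properties 1 and 4 and (8), we get

$$\int|P_n-f_n|\,d\beta\le2^{-n}\Big(\|\beta\|+1+\int\Omega\,d\beta\Big).$$

Thus ∫W dβ < ∞.

### Proof of (a)

Every positive measure μ + σ + Tσ lies in V(μ), because σ + Tσ annihilates 𝒫. Conversely, let ν ∈ V(μ). Since ∫W dμ < ∞,

$$\int|P_n-f_n|\,d\mu\to0 .\tag{9}$$

*Step 1: ν ≤ μ on each Y_k.* Let f be listed of kind II, and let n run through the stages at which it is used. Since P_n is a square, f ≤ P_n + 2⁻ⁿ on the whole plane. Hence

$$\nu(f)\le\nu(P_n+2^{-n})=\mu(P_n+2^{-n})\to\mu(f).$$

Such functions approximate uniformly every f ∈ C_c(Y_k) with 0 ≤ f ≤ 1. This proves the claim.

*Step 2: ν(f) = μ(f) for f ∈ X_k.* Let f be listed of kind I, and let n run through the stages at which it is used. By properties 1 and 2, the open set

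$$\Delta_n=\{r_n<|x|<r_{n+1},\ P_n<0\}$$

is contained in Y_{n+1}. So ν ≤ μ on Δ_n, by Step 1. By property 1 and (8), on the whole plane

$$f\le P_n+2^{-n}+2^{-n}R_n+\mathbf 1_{\Delta_n}|P_n-f| .$$

The first three terms are polynomials. Therefore

$$\nu(f)\le\mu(P_n)+2^{-n}\int(1+\Omega)\,d\mu+\int|P_n-f|\,d\mu .$$

By (9), the right side tends to μ(f). By density, ν(f) ≤ μ(f) for all f ∈ X_k. Since X_k is a linear space, equality holds.

*Step 3: identification of η = ν − μ.* By Step 2, η annihilates

$$X=\bigcup_kX_k=\{f\in C_c(\mathbb R^2):(\sigma'+T\sigma')(f)=0\text{ for all }\sigma'\in N\}.$$

This space contains every continuous function with compact support in {1 < |x| < 3}. So η vanishes on that annulus. Let σ be the restriction of η to B₁.

For h ∈ C(B₁), let ĥ be a continuous extension supported in B₂. Then η(ĥ) = σ(h). If N annihilates h, then ĥ ∈ X, so σ(h) = 0. Since N is weak-star closed, σ ∈ N.

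Now let f ∈ C_c(ℝ²), say with support in O_n. Put

$$h=f|_{B_1}+\sum_j\tau^n_j(f)\lambda_j\in C(B_1).$$

For every σ′ ∈ N,

$$(\sigma'+T\sigma')(f)=\sigma'(h)=(\sigma'+T\sigma')(\hat h).$$

So f − ĥ ∈ X, and η(f) = η(ĥ) = σ(h) = (σ + Tσ)(f). Hence η = σ + Tσ.

### Proof of (b) and (c)

We have seen that each σ + Tσ annihilates 𝒫. If η annihilates 𝒫 and ∫W d|η| < ∞, then |η| + η ∈ V(|η|). Applying (a) to μ = |η| proves (b).

Each ζ ∈ ℂ²∖ℝ² lies in some L_{i,k}. At the infinitely many stages devoted to that set, f_n = 0 and P_n = p² for a polynomial p with |p(ζ)| ≥ 2ⁿ. At those stages p² = |P_n − f_n| ≤ W. This proves (c). ∎

## 6. Proofs of Theorems A–D

**Proof of Theorem A.** Choose disjoint closed discs in the annulus {3/4 < |x| < 1}, indexed by i ≥ 1. Let α_i be the uniform measure of mass 2⁻ⁱ on the i-th disc.

(i) Dilations preserve admissibility, so we may assume Q ⊂ B_{1/2}. Let (h_i) be dense in the unit ball of C(Q), and put c_i = max{t(h_i) : t ∈ K}. The set K is norm bounded, so the Hahn–Banach theorem gives

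$$K=\{t\in M(Q):t(h_i)\le c_i\text{ for all }i\}.$$

Define an affine map Φ: M(Q) → M(B₁) by

$$\Phi(t)=t+\sum_i(c_i-t(h_i))\alpha_i .$$

Then Φ(t) ≥ 0 if and only if t ∈ K. The linear part of Φ is the adjoint of the operator

$$C(B_1)\to C(Q),\qquad h\mapsto h|_Q-\sum_i\alpha_i(h)h_i .$$

This operator is onto, because every function in C(Q) has a continuous extension that vanishes on the annulus. So the range N of its adjoint is weak-star closed.

Apply the Main Theorem to N. Fix t₀ ∈ K, and put

$$C=\sup_{t\in K}\|\Phi(t)-\Phi(t_0)\|,\qquad\mu=\Phi(t_0)+C\beta .$$

Then ∫W dμ < ∞. By (a), V(μ) consists of the positive measures among

$$\nu_t=\Phi(t)+C\beta+T(\Phi(t)-\Phi(t_0)),\qquad t\in M(Q).$$

If ν_t ≥ 0, then its restriction Φ(t) to B₁ is positive, so t ∈ K. If t ∈ K, then ν_t ≥ 0 by the choice of C.

Since ν_t|_Q = t, restriction is an affine bijection of V(μ) onto K. It is continuous, because every ν_t vanishes on B_{3/4}∖Q. As V(μ) is compact, it is a homeomorphism.

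(ii) On a metrizable compact convex set there are continuous affine functions u₁, u₂, … with values in [1,2] that separate points. The map y ↦ Σu_i(y)α_i is an affine homeomorphism onto a set K of nonzero absolutely continuous measures on B₁.

Apply (i) to this K. All the resulting measures ν_t are absolutely continuous. Finally, normalize their common mass to 1. ∎

**Proof of the Corollary.** The sequence M_n^{1/n} is nondecreasing. So if ΣM_n^{−1/n} diverges, it also diverges along even n. Carleman's theorem [7, Theorem 2.3] then gives determinacy.

If the series converges, then Ω(t) = sup_n tⁿ/M_n is admissible [17, Theorem 19.11], and ∫|x|ⁿ dμ ≤ M_n∫Ω dμ. Apply Theorem A(ii).

For d > 2, regard ℝ² as a coordinate plane in ℝᵈ. Every solution is carried by this plane, because the second moments of the other coordinates vanish. ∎

**Proof of Theorem B.** Apply the Main Theorem to N = F^⊥, and put w = 1/W. The dual of C⁰_w consists of the measures η with ∫W d|η| < ∞. By (b) and the Hahn–Banach theorem, f ∈ C⁰_w lies in the closure of 𝒫 exactly when (σ + Tσ)(f) = 0 for all σ ∈ F^⊥. If f is supported in B₂, this says that its restriction to B₁ lies in F.

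Consequently, the extension h ↦ ĥ induces a well-defined bounded linear map from C(B₁)/F to the quotient of C⁰_w by the closure of 𝒫. Its adjoint is the bijection σ + Tσ ↦ σ. Hence the map is an isomorphism. ∎

**Proof of Theorem C.** Let α be area measure on B₁, and let p′ denote the exponent conjugate to p. Choose h on B₁, odd in x₁, with

$$|h(x)|=\begin{cases}\log(1/|x|),&J=\{1\},\\ |x|^{-2/p_0'},&J=[1,p_0],\ p_0>1,\\ |x|^{-2/p_0'}\log^{-2}(e/|x|),&J=[1,p_0).\end{cases}$$

Then h is integrable and is essentially unbounded both above and below. Also, h ∈ L^{p′}(α) exactly when p ∉ J.

Apply the Main Theorem to the line N spanned by σ = hα. Put

$$\mu=\alpha+W^{1-p_0}|T\sigma| .$$

Then ∫W^{p₀} dμ < ∞. If μ + s(σ + Tσ) ≥ 0, then 1 + sh ≥ 0 almost everywhere on B₁, so s = 0. By (a), μ is determinate.

Let u₀ be the density of σ + Tσ with respect to μ. It equals h on B₁. Outside B₁ it has modulus W^{p₀−1}, which belongs to L^{p₀′}(μ).

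If p ∉ J, then p′ ≤ p₀′. So u₀ is a nonzero element of L^{p′}(μ) that annihilates 𝒫, and 𝒫 is not dense in Lᵖ(μ).

If p ∈ J, suppose that u ∈ L^{p′}(μ) annihilates 𝒫. Since W ∈ Lᵖ(μ), Hölder's inequality gives ∫W|u| dμ < ∞. By (b), u = su₀ for some real s. But h ∉ L^{p′}(α), so s = 0. Thus 𝒫 is dense in Lᵖ(μ). ∎

**Proof of Theorem D.** All the measures constructed above satisfy ∫W dμ < ∞, and the weights are w = 1/W. The polynomials with p² ≤ W are therefore bounded in L²(μ). They are also bounded in C⁰_w, since W ≥ 1. By (c), their values at each ζ ∈ ℂ²∖ℝ² are unbounded. ∎

## References

For general background on moment problems, see [1] and [18].

1. N. I. Akhiezer, *The Classical Moment Problem*, Oliver & Boyd, 1965.
2. A. G. Bakan, *Polynomial approximation in L_p(R, dμ). I*, Preprint 98.7, Institute of Mathematics, Kyiv, 1998.
3. C. Berg and J. P. R. Christensen, Density questions in the classical theory of moments, *Ann. Inst. Fourier* 31 (1981), no. 3, 99–114.
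4. C. Berg and M. Thill, Rotation invariant moment problems, *Acta Math.* 167 (1991), 207–227.
5. L. de Branges, The Bernstein problem, *Proc. Amer. Math. Soc.* 10 (1959), 825–832.
6. B. Fuglede, The multidimensional moment problem, *Expo. Math.* 1 (1983), 47–65.
7. M. de Jeu, Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights, arXiv:math/0111019.
8. D. P. Kimsey and M. Putinar, Moment indeterminateness: the Marcel Riesz variational principle, arXiv:2307.16018.
9. P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.
10. S. N. Mergelyan, Weighted approximation by polynomials, *Uspekhi Mat. Nauk* 11 (1956), 107–152.
11. F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, *St. Petersburg Math. J.* 5 (1994), 663–717.
12. A. E. Nussbaum, Quasi-analytic vectors, *Ark. Mat.* 6 (1965), 179–191.
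13. L. C. Petersen, On the relation between the multidimensional moment problem and the one-dimensional moment problem, *Math. Scand.* 51 (1982), 361–366.
14. M. Putinar, Approximation in the mean and bounded point evaluations on reduced Stein curves, arXiv:2612.10102.
15. M. Putinar and K. Schmüdgen, Multivariate determinateness, arXiv:0810.0840.
16. M. Putinar and F.-H. Vasilescu, Solving moment problems by dimensional extension, *Ann. of Math.* 149 (1999), 1087–1107.
17. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
18. K. Schmüdgen, *The Moment Problem*, Springer, 2017.
19. K. Schmüdgen, On determinacy notions for the two dimensional moment problem, *Ark. Mat.* 29 (1991), 277–284.
20. B. Simon, The classical moment problem as a self-adjoint finite difference operator, *Adv. Math.* 137 (1998), 82–203.
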